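\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}
\newtheorem{eg}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Catf}{\mathsf{Cat}^{\mathrm f}}
\newcommand{\sCat}{\mathsf{sCat}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\tl}{\triangleleft}
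\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DC}{DC}
\DeclareMathOperator{\fr}{fr}

\title{The $(\infty,n)$-Categorical Pasting Theorem, One Direction at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Campion's pasting theorem, which says that the cell attachments building the free strict $n$-category on a torsion-free complex remain pushouts of weak $(\infty,n)$-categories. We add the composite cells to the multisimplicial nerve one by one, and find that each addition is inner anodyne in one of the simplicial directions.

The theorem was stated for all torsion-free complexes, and in that generality it is false: we exhibit a $4$-dimensional torsion-free complex with a cell whose space of composites is a circle. Our proof applies to the \emph{frame-acyclic} complexes, which include the objects of $\Theta$, the orientals, the Gray cubes and all loop-free Steiner complexes. We show that the frame-acyclic complexes are exactly those for which the theorem is true.
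\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Strict higher categories can often be computed by hand, and one would like to know when the answer is also correct for weak higher categories. Campion \cite{campion} made three assertions of this kind about the free strict $\omega$-category $FP$ on a \emph{torsion-free complex} $P$ in the sense of Forest \cite{forest}.

\begin{enumerate}
\item[(A)] The poset $\Sd(\mu)$ of nontrivial $\Theta$-shaped decompositions of a composite cell $\mu$ is contractible. The strict ancestors of this statement are the pasting theorems of \cite{johnson,power}. Weak versions in dimension $2$ are in \cite{columbus,horr}.
\item[(B)] The category $FP$ is free on $P$ in the weak sense. The strict ancestors are the freeness theorems of \cite{street,steiner,forest}. This is the main theorem of \cite{campion}.
\item[(C)] Certain pushouts of such categories along folk cofibrations are also weak pushouts.
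\end{enumerate}

Our purpose is to give a simpler proof. A correction is unavoidable, because \emph{for arbitrary torsion-free complexes all three assertions are false} (Example \ref{eg:counter}). We therefore add a hypothesis, frame-acyclicity, and prove that (A) and (B) fail whenever it does. Below, $\sCat_N$, $\Catf_N$ and $\Cat_N$ denote strict $N$-categories, flagged $(\infty,N)$-categories and $(\infty,N)$-categories, for $N\le\omega$.

\begin{thma}[see Theorem \ref{thm:A}]
If $\mu$ is a composite cell of a frame-acyclic torsion-free complex, then $\Sd(\mu)$ is contractible.
\end{thma}

\begin{thmb}[see Theorem \ref{thm:B}]
If $P$ is a frame-acyclic torsion-free complex and $n\le N$, then
\begin{equation}\label{eq:square}
\begin{tikzcd}
P_n\times\partial\G_n \ar[r]\ar[d] & P_n\times\G_n\ar[d]\\
F(P_{\le n-1})\ar[r] & F(P_{\le n})
\end{tikzcd}
\end{equation}
is a pushout in $\Catf_N$, and hence in $\Cat_N$.
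\end{thmb}

\begin{thmc}[see Corollary \ref{cor:C}]
A pushout in $\sCat_N$ along a folk cofibration, whose four corners are free on frame-acyclic torsion-free complexes, is a pushout in $\Catf_N$ and in $\Cat_N$.
\end{thmc}

In Theorem C the other leg of the pushout need not be monic, as it is required to be in \cite{campion}. The converse to Theorems A and B is as follows.

\begin{thmd}[see Theorem \ref{thm:D} and Example \ref{eg:counter}]
If a torsion-free complex is not frame-acyclic, then it has a composite cell $\mu$ such that $\Sd(\mu)$ is not contractible and such that, for $n=\dim\mu$, the square \eqref{eq:square} is a pushout neither in $\Catf_N$ nor in $\Cat_N$. There is such a complex of dimension $4$.
\end{thmd}

\subsection*{Frame-acyclicity}
Above a certain dimension $k$, a composite cell is just a sum of atoms. In dimension $k$ these atoms begin to interact, with the $k$-target of one meeting the $k$-source of another. Frame-acyclicity asks that the resulting directed graph have no cycles. Forest's torsion axiom constrains only two atoms at a time, and our counterexample has a cycle of three. The condition and its name are adapted from Hadzihasanovic's theory of molecules \cite{hadzihasanovic,hk}. The underlying way of decomposing a cell is that of Street and Steiner \cite{street,steiner}.

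\subsection*{Earlier proofs}
Campion proves (A) using cocartesian fibrations between posets of decompositions. He deduces (B) by first treating the objects of $\Theta$, through suspensions and wedge sums, and then constructing an auxiliary $\Theta$-space whose fibers are controlled by (A). Chanavat \cite{chanavat} follows the same strategy for directed complexes with frame-acyclic molecules. That is a different class of computads, which we do not treat, and our example does not contradict that result. The case of loop-free Steiner complexes is also obtained in \cite[\S6.4]{moduli}, from a general theory of moduli of pasting diagrams and the contractibility of a poset of layerings. A pasting theorem for $n$-uple Segal spaces is proved in \cite{ruit}.

From \cite{campion} we keep the idea that contractibility should come from a poset of down-sets in one well-chosen dimension, together with the short argument for Lemma \ref{lem:downsets}, which is credited there to Arone. No result of \cite{campion,chanavat,moduli} is assumed.

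\subsection*{Outline of Proofs}
We use $n$-fold Segal spaces in place of $\Theta_n$-spaces. An element of the nerve of $FP$ is then a rectangular grid of cells, and we filter the nerve by the composite of the grid. Adding an atom attaches a globe. Suppose that we add a composite cell $x$, with $k$ as above. The ways to cut a grid with composite $x$ in direction $k$ do not depend on the grid: they are the down-sets of the graph of $x$. The nonempty proper down-sets form a contractible poset, so the extension is inner anodyne in direction $k$.

This proves Theorem B directly. It needs neither Theorem A nor a separate argument for $\Theta$, and there are no cocartesian fibrations or auxiliary resolutions. Theorems A and D are read off from the same description of grids, and Theorem C follows from Theorem B.

\subsection*{Outline of Paper}
Section \ref{sec:tf} contains the strict combinatorics, Section \ref{sec:weak} recalls $n$-fold Segal spaces, and Section \ref{sec:misc} proves two general lemmas. Section \ref{sec:comp} describes grids and proves Theorem A. Section \ref{sec:po} proves Theorems B and C, and Section \ref{sec:nec} proves Theorem D. For Theorem B alone, Subsection \ref{sub:sd} may be skipped.

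\subsection*{Notation and Conventions}
We identify a cell of a strict $\omega$-category with its iterated identities. Its $j$-source and $j$-target are $d_j^-x$ and $d_j^+x$, and $y*_jz$ is defined when $d_j^+y=d_j^-z$. The $n$-globe is $\G_n$. An object $[r](\theta_1,\dots,\theta_r)$ of Joyal's category $\Theta$ has objects $0,\dots,r$, and its hom-category from $s$ to $t\ge s$ is $\theta_{s+1}\times\dots\times\theta_t$. Its \emph{big cell} is the composite of all its generators. We identify a poset with its nerve, and write $\star$ for the join.

\section{Torsion-free complexes and their frames}\label{sec:tf}

In this section we recall Forest's definitions in additive notation, define frame-acyclicity, and classify the factorizations that we shall need (Lemma \ref{lem:cut}).

A \emph{hypergraph} $P$ consists of sets $P_j$ of $j$-dimensional \emph{atoms}, with finite subsets $a^-,a^+\subseteq P_j$ for each $a\in P_{j+1}$. We identify a finite subset of $P_j$ with its sum in $\Z P_j$, so a chain \emph{is a set} when its coefficients are $0$ or $1$. Extend $a\mapsto a^\pm$ to linear maps $\partial^\pm$, and put $\partial=\partial^+-\partial^-$. Write $a\tl b$ if $a^+\cap b^-\neq\emptyset$.

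A \emph{table} $x$ is a family of chains $x_j^-,x_j^+\in\Z P_j$, almost all zero. It is a \emph{cell} if its entries are sets, $x_0^-$ and $x_0^+$ are singletons, and for all $j$ and both signs $\epsilon$,
\begin{equation}\label{eq:cell}
x_j^-+\partial^+x_{j+1}^\epsilon=x_j^++\partial^-x_{j+1}^\epsilon,\quad\text{and this chain is a set.}
\end{equation}
In the language of \cite{street,forest}, condition \eqref{eq:cell} says that $x_{j+1}^\epsilon$ is fork-free and moves $x_j^-$ to $x_j^+$. An atom $a\in P_d$ has a table $\at a$, which is zero above degree $d$ and is $a$ in degree $d$. For $j<d$, the entry $\at a_j^+$ is the positive part of $\partial\at a_{j+1}^+$, and $\at a_j^-$ is the negative part of $\partial\at a_{j+1}^-$.

\begin{Def}[{\cite[\S1.7]{forest}}]
A hypergraph is a \emph{torsion-free complex} if the following hold.
\begin{enumerate}
\item[(T0)] The sets $a^-$ and $a^+$ are nonempty.
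\item[(T1)] The relation $\tl$ has no cycles.
\item[(T2)] Each $\at a$ is a cell.
\item[(T3)] If $\dim a>j$ and $z$ is a $j$-cell whose top entry $z_j$ contains $\at a_j^\epsilon$, then every $\tl$-path in $z_j$ with both ends in $\at a_j^\epsilon$ lies in $\at a_j^\epsilon$.
\item[(T4)] If $\dim a,\dim b>j>0$ and $z$ is a $j$-cell such that $U=\at a_j^+$ and $V=\at b_j^-$ are disjoint subsets of $z_j$, then $z_j$ does not contain both a $\tl$-path from $U$ to $V$ and one from $V$ to $U$.
\end{enumerate}
\end{Def}

From now on $P$ is a torsion-free complex. Its cells form a strict $\omega$-category $FP$. The cell $d_j^\epsilon x$ agrees with $x$ below degree $j$, has both entries $x_j^\epsilon$ in degree $j$, and vanishes above. Composition is $y*_jz=y+z-d_j^+y$, so \emph{entries of degree greater than $j$ add under $*_j$}. Forest proves that the squares \eqref{eq:square} are pushouts in $\sCat_\omega$ \cite[\S2]{forest}. A cell is \emph{composite} if it is not of the form $\at a$.

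By (T1) and (T2) we have $\partial\partial=0$, and each $1$-atom has a single source and a single target. The next lemma says that $FP$ is Steiner's $\omega$-category of the chain complex $\Z P$. It is essentially known (\cite[Lemma 3.4.5]{forest}, \cite{campbell}), and we include a proof.

\begin{lem}\label{lem:tables}
A table $x$ of nonnegative chains is a cell provided that $x_0^\pm$ are singletons and $\partial x_{j+1}^\pm=x_j^+-x_j^-$ for all $j$.
\end{lem}
\begin{proof}
Assume inductively that the degree $j$ entries of all such tables are sets. Put $c=x_{j+1}^\epsilon$. It suffices to show that $x_j^-+\partial^+c$ is a set, for then $c$ is a set by (T0).

Fix $u\in P_j$. Let $c'$ be the part of $c$ supported on those atoms $b$ which admit a path $b=b_0\tl\cdots\tl b_r$ with $r\ge0$ and $u\in b_r^+$. Put $v=x_j^-+\partial c'$. If $w$ occurs in $\partial^-c'$, then every atom of $c$ with $w$ in its target belongs to $c'$, so the coefficient of $w$ in $v$ is at least its coefficient in $x_j^-+\partial c=x_j^+$. Hence $v\ge0$. Replacing both $x_j^\pm$ by $v$, and the higher entries by $0$, gives another table of the same kind. Thus $v$ is a set. By (T1), $u$ does not occur in $\partial^-c'$. So $u$ has the same coefficient in $x_j^-+\partial^+c$ as in $v$, namely $0$ or $1$.
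\end{proof}

\begin{obs}\label{obs:order}
A \emph{factor} of $x$ is a cell reached from $x$ by repeatedly passing from $y*_jz$ to $y$ or to $z$. Boundaries are factors, and every cell of an object of $\Theta$ is a factor of the big cell. Suppose that $x=y*_jz$ in $FP$ and $y\ne x$. Then $l=\dim z$ exceeds $j$, the tables $y$ and $x$ agree above degree $l$, and $|y_l^-|<|x_l^-|$. The same holds with $y$ and $z$ exchanged. Comparing the sequences $(|x_i^-|)_i$ lexicographically from the top, we may therefore well-order the cells so that each comes after all its other factors.
\end{obs}

\begin{Def}\label{def:frame}
For $j\ge-1$, a cell $x$ is \emph{$j$-flat} if there is a finite set $S_j(x)$ of atoms of dimension greater than $j$ such that
\[x_i^\pm=\sum_{a\in S_j(x)}\at a_i^\pm\qquad\text{for all }i>j.\]
The least such $j$ is the \emph{frame dimension} $\fr x$. For $j\ge0$ we make $S_j(x)$ a directed graph, with an edge $a\to b$ when $\at a_j^+\cap\at b_j^-\ne\emptyset$. The complex $P$ is \emph{frame-acyclic} if $S_{\fr x}(x)$ has no directed cycle for any composite cell $x$.
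\end{Def}

The displayed equations determine $S_j(x)$, even among multisets, by descending induction on dimension. A $j$-flat cell is $(j+1)$-flat, and $\fr x<\dim x$. Counting in degree $0$ shows that $\fr x=-1$ exactly when $x$ is not composite.

\begin{eg}\label{eg:steiner}
Steiner's loop-freeness condition \cite{steiner} says that, for each $j$, the relation $\at a_j^+\cap\at b_j^-\neq\emptyset$ has no cycles on the set of \emph{all} atoms of dimension greater than $j$. Augmented directed complexes with a loop-free unital basis are torsion-free \cite[\S3.4]{forest}, so they are frame-acyclic torsion-free complexes. They include the orientals and the Gray cubes \cite{steiner}, and the objects of $\Theta$ \cite{steiner-simple}.
\end{eg}

Call a function $p$ from a directed graph to $\{1,\dots,m\}$ \emph{monotone} if $a\to b$ implies $p(a)\le p(b)$.

\begin{lem}\label{lem:cut}
Let $x$ be a $j$-flat cell, where $j\ge0$.
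\begin{enumerate}
\item The cell $x$ is $(j-1)$-flat if and only if $S_j(x)$ has no edges.
\item If $x=y*_iz$ with $i\le j$, then $y$ and $z$ are $j$-flat, and $S_j(y)$ and $S_j(z)$ partition $S_j(x)$. If $i<j$, no edge joins the two parts.
\item Factorizations $x=x^1*_j\cdots*_jx^m$ correspond bijectively to monotone maps $p\colon S_j(x)\to\{1,\dots,m\}$, by the rule $S_j(x^t)=p^{-1}(t)$.
\end{enumerate}
\end{lem}
\begin{proof}
All sums range over $S_j(x)$. Applying $\partial$ to $x_{j+1}^+=\sum\at a_{j+1}^+$ gives
\[e(x):=x_j^-+\sum\at a_j^+=x_j^++\sum\at a_j^-.\]
This chain is a set, by \eqref{eq:cell} and the inequality $\at a_j^+\le\partial^+\at a_{j+1}^+$. In particular both sums are subsets of $e(x)$.

(1) For either sign $\epsilon$, we have $x_j^\epsilon-\sum\at a_j^\epsilon=e(x)-\sum\at a_j^+-\sum\at a_j^-$. The cell $x$ is $(j-1)$-flat exactly when this chain is a set, that is, when the two sums are disjoint.

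(2) Use descending induction on $j$, the claim being trivial for large $j$. By induction $y$ and $z$ are $(j+1)$-flat, and $S_{j+1}(y)$ and $S_{j+1}(z)$ are subgraphs of $S_{j+1}(x)$. The latter has no edges by (1), so $y$ and $z$ are $j$-flat by (1) again. Since entries of degree greater than $j$ add, $S_j(x)=S_j(y)+S_j(z)$. If $i<j$, then also $e(x)=e(y)+e(z)$. In that case $e(y)$ and $e(z)$ are disjoint, so no edge joins the parts.

(3) By (2), a factorization defines a function $p$. This function determines each $x^t$. Above degree $j$ it is $\sum_{p(a)=t}\at a$, below degree $j$ it agrees with $x$, and in degree $j$ its entries are $v_{t-1}$ and $v_t$, where
\[v_t=x_j^-+\sum_{p(a)\le t}\bigl(\at a_j^+-\at a_j^-\bigr)=e(x)-\sum_{p(a)>t}\at a_j^+-\sum_{p(b)\le t}\at b_j^-.\]
For an arbitrary function $p$, Lemma \ref{lem:tables} shows that these formulas define a factorization exactly when every $v_t$ is nonnegative. This means that no edge $a\to b$ has $p(a)>t\ge p(b)$.
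\end{proof}

In particular, in any factorization of $\at a$ one term is $\at a$ and the others are boundaries of it.

\section{Background on iterated Segal spaces}\label{sec:weak}

In this section we fix the model. For $n\le N$ the inclusions $\Catf_n\to\Catf_N$ and $\Cat_n\to\Cat_N$ are fully faithful and preserve colimits, and the localization $\Catf_N\to\Cat_N$ preserves colimits. So in studying \eqref{eq:square} we may take $N=n$.

Let $\Psh(\Delta^{\times n})$ be the $\infty$-category of $n$-fold simplicial spaces, with variables $m=(m_0,\dots,m_{n-1})$. An object is an \emph{$n$-fold Segal space} if it is Segal in each variable and, when $m_j=0$, is constant in the variables after $m_j$. Put $\theta_m=[m_0](\theta_{m'},\dots,\theta_{m'})$, where $m'=(m_1,\dots,m_{n-1})$ and $\theta_{()}=[0]$. Restriction along $m\mapsto\theta_m$ is an equivalence from Segal $\Theta_n$-spaces to $n$-fold Segal spaces \cite{haugseng}, so either may be taken as the definition of $\Catf_n$ \cite{ayala-francis}. A strict $n$-category $C$ is represented by its nerve
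\[(\nu C)(m)=\operatorname{Hom}(\theta_m,C).\]
The complete $n$-fold Segal spaces form $\Cat_n$, and $\nu C$ is complete when the only invertible cells of $C$ are identities \cite{bsp}.

Call a map in $\Psh(\Delta^{\times n})$ \emph{acyclic} if the localization to $\Catf_n$ inverts it. Acyclic maps are closed under transfinite composition. Unions of chains of multisimplicial sets, and pushouts along monomorphisms, are also colimits in $\Psh(\Delta^{\times n})$.

\begin{obs}\label{obs:onevar}
Fix $k$. A map of multisimplicial sets is acyclic if, for each value of the variables other than $m_k$, it is an inner anodyne map of simplicial sets. Indeed, the localization from simplicial spaces to Segal spaces inverts inner anodyne maps \cite[Lemma 3.5]{joyal-tierney}. Applied pointwise, that localization is the reflection onto the objects which are Segal in $m_k$, and these include all $n$-fold Segal spaces.
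\end{obs}

\section{Two general lemmas}\label{sec:misc}

In this section we prove the two homotopical facts behind Theorem B. A \emph{down-set} of a directed graph $S$ is a set of vertices closed under taking predecessors. Let $\DC(S)$ be the poset of nonempty proper down-sets.

\begin{lem}\label{lem:downsets}
If $S$ is finite, has an edge and has no directed cycle, then $\DC(S)$ is contractible.
\end{lem}
\begin{proof}
The vertices with no predecessor form a proper down-set $M$ which meets every nonempty down-set. The natural inclusions $D\supseteq D\cap M\subseteq M$ contract $\DC(S)$.
\end{proof}

For a simplicial set $K$, put $K^\diamond=\Delta^0\star K\star\Delta^0$, and let $\Lambda K\subseteq K^\diamond$ be the union of $\Delta^0\star K$ and $K\star\Delta^0$. The following is a variant of Joyal's lemma on joins of horns \cite[Lemma 2.1.2.3]{htt}.

\begin{lem}\label{lem:horn}
If $K$ is weakly contractible, then $\Lambda K\to K^\diamond$ is inner anodyne.
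\end{lem}
\begin{proof}
Consider the monomorphisms $J\to J'$ for which $J^\diamond\cup_{\Lambda J}\Lambda J'\to(J')^\diamond$ is inner anodyne. They form a saturated class, since $(-)^\diamond$ and $\Lambda$ preserve connected colimits. The class contains each horn inclusion $\Lambda^r_i\to\Delta^r$, for which the map in question is $\Lambda^{r+2}_{i+1}\to\Delta^{r+2}$. It therefore contains the anodyne inclusion of a vertex in $K$. So $\Delta^2\cup_{\Lambda^2_1}\Lambda K\to K^\diamond$ is inner anodyne, and we precompose with a pushout of $\Lambda^2_1\to\Delta^2$.
\end{proof}

\section{Grids and spaces of composites}\label{sec:comp}

In this section we describe the elements of the nerve having a given composite, and deduce Theorem A.

\subsection{Grids}
Let $C$ be a strict $n$-category. The \emph{composite} of an element $\theta_m\to C$ of $\nu C$ is the image of the big cell. It has dimension less than $n$ if some $m_j$ is zero. If all $m_j$ are positive, we call the element a \emph{grid} of shape $m$. It is an array of cells $g(t_0,\dots,t_{n-1})$, with $1\le t_j\le m_j$, in which entries adjacent in direction $j$ are $*_j$-composable. Inner faces in direction $j$ compose adjacent slices, and degeneracies insert a slice of cells of dimension at most $j$.

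Composing a grid in all directions but $j$ leaves an $m_j$-fold $*_j$-factorization of its composite. We call this the \emph{$j$th marginal}.

\begin{prop}\label{prop:grid}
Let $x$ be an $n$-dimensional cell of $FP$, and put $k=\max(\fr x,0)$. A grid with composite $x$ is uniquely determined by the following data, which may be prescribed independently:
\begin{enumerate}
\item the grid obtained by composing it in all directions $j\ge k$;
\item its marginals in the directions $j\ge k$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $g_j$ for the result of composing $g$ in all directions $\ge j$, so that $g_k$ is datum (1) and $g_n=g$. Suppose that $g_j$ is given, with $j\ge k$. To give $g_{j+1}$ is to give an $m_j$-fold $*_j$-factorization of each entry $y$ of $g_j$. There is no compatibility condition, because the terms have the same $i$-boundaries as $y$ for $i<j$.

By Lemma \ref{lem:cut}(2), the graph $S_j(x)$ is the disjoint union of the graphs $S_j(y)$. So by Lemma \ref{lem:cut}(3), such a family of factorizations amounts to one monotone map $S_j(x)\to\{1,\dots,m_j\}$. By Lemma \ref{lem:cut}(2) again, this is the map which classifies the $j$th marginal.
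\end{proof}

\subsection{The poset of decompositions}\label{sub:sd}

\begin{Def}
For a cell $x$ of $FP$, let $\Sd(x)$ be the poset, under inclusion, of subcategories of $FP$ which are isomorphic to an object of $\Theta$, are not globes, and have big cell $x$.
\end{Def}

In \cite{campion} the subcategory is instead required to contain $x$ and to be supported on the subcomplex generated by $x$. This is the same condition. The factors of a cell are supported on the subcomplex it generates, and a cell is determined by that subcomplex \cite[Theorem 3.1.21]{forest}.

\begin{lem}\label{lem:image}
For $\theta\in\Theta$, the image of a functor $\theta\to FP$ is a subcategory isomorphic to an object of $\Theta$, whose big cell is the image of the big cell of $\theta$.
\end{lem}
\begin{proof}
A nonzero nonnegative chain of positive degree has nonzero boundary, as one sees by considering a $\tl$-maximal atom in it. Working upward from degree $j+1$, it follows that $d_j^-y=d_j^+y$ forces $\dim y\le j$.

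We induct on the dimension of $\theta=[r](\theta_1,\dots,\theta_r)$, allowing the target to be any $j$-fold iterated hom-category of $FP$. Let $u_0,\dots,u_r$ be the images of the objects, and let $\zeta_l\in\Theta$ be the image of $\theta_l$. If $u_s=u_t$ with $s<t$, then by the first paragraph $\zeta_{s+1},\dots,\zeta_t$ each consist of a single unit, and we may discard them. So assume that the $u_l$ are distinct.

It remains to see that the induced functor on $[r](\zeta_1,\dots,\zeta_r)$ is injective. Suppose that $y_s*_j\cdots*_jy_t=z_s*_j\cdots*_jz_t$ with $y_l,z_l\in\zeta_l$. For $l\neq l'$ the cells $y_l$ and $z_{l'}$ occur together in some $*_j$-composite, so their corresponding entries above degree $j$ are disjoint. Hence $y_l$ and $z_l$ have the same entries above degree $j$, and are equal.
\end{proof}

Let $x$ be composite, with $n=\dim x$ and $k=\fr x$. A grid with composite $x$ is nondegenerate exactly when, for each $j$, all terms of its $j$th marginal have dimension greater than $j$. These grids form a poset $\Gr(x)$, in which $g\le g'$ if $g$ is an iterated inner face of $g'$. Each inner face acts on just one of the data in Proposition \ref{prop:grid}, so
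\begin{equation}\label{eq:product}
\Gr(x)\cong\Gr_{<k}(x)\times\Gr_k(x)\times\dots\times\Gr_{n-1}(x).
\end{equation}
Here a subscript specifies the directions in which $m_j$ may exceed $1$.

Write $A^\circ$ for a poset $A$ with its least element removed. By Lemma \ref{lem:cut}(3), for $j\geq k$ the poset $\Gr_j(x)^\circ$ is that of nonempty chains in $\DC(S_j(x))$, its barycentric subdivision. Since $(A\times B)^\circ\simeq A^\circ\star B^\circ$ \cite[Proposition 1.9]{quillen}, we obtain
\begin{equation}\label{eq:join}
\Gr(x)^\circ\simeq\Gr_{<k}(x)^\circ\star\DC(S_k(x))\star\dots\star\DC(S_{n-1}(x)).
\end{equation}

\begin{thm}\label{thm:A}
For every composite cell $x$ we have $\Sd(x)\simeq\Gr(x)^\circ$. If $P$ is frame-acyclic, both posets are contractible.
\end{thm}
\begin{proof}
The graph $S_k(x)$ has an edge by Lemma \ref{lem:cut}(1). So if $P$ is frame-acyclic, Lemma \ref{lem:downsets} and \eqref{eq:join} show that $\Gr(x)^\circ$ is contractible.

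For any $P$, taking images defines an order-preserving map $\Gr(x)^\circ\to\Sd(x)$, by Lemma \ref{lem:image} and because the top cell of a globe has only trivial factorizations. The grids with image contained in a given $\theta\in\Sd(x)$ form the poset $\Gr(x)^\circ$ computed in $\theta$. This is contractible by the first paragraph, since $\theta$ is free on a frame-acyclic complex and its big cell is composite. Quillen's fiber lemma \cite[Proposition 1.6]{quillen} says that a map of posets is a homotopy equivalence if the preimage of each principal down-set is contractible, which finishes the proof.
\end{proof}

\section{Weak pushouts}\label{sec:po}

In this section we prove Theorems B and C. The case $n=0$ of Theorem B is trivial, and subcomplexes inherit frame-acyclicity. So for Theorem B we assume that $n\ge1$ and $P=P_{\le n}$.

Call a set $T$ of cells \emph{closed} if it contains the factors of its elements. Let $\nu_T\subseteq\nu FP$ consist of the functors $\theta_m\to FP$ with image in $T$, or equivalently with composite in $T$. Let $T_0$ be the closed set consisting of the cells of dimension less than $n$ and the cells $\at a$ for $a\in P_n$.

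\begin{lem}\label{lem:atoms}
The following square is a pushout of multisimplicial sets.
\[
\begin{tikzcd}
P_n\times\nu\partial\G_n \ar[r]\ar[d] & P_n\times\nu\G_n\ar[d]\\
\nu F(P_{\le n-1})\ar[r] & \nu_{T_0}
\end{tikzcd}
\]
\end{lem}
\begin{proof}
The horizontal maps are injective, so we need only compare their complements. By Proposition \ref{prop:grid} and Lemma \ref{lem:cut}(3), a grid of shape $m$ with composite $\at a$ is freely determined by the position of $\at a$ in each marginal. The same holds for grids in $\G_n$ whose composite is the top cell, and the right-hand map preserves positions.
\end{proof}

\begin{prop}\label{prop:step}
Let $P$ be frame-acyclic. Suppose that $T\supseteq T_0$ and $T\cup\{x\}$ are closed, with $x\notin T$. Then $\nu_T\to\nu_{T\cup\{x\}}$ is acyclic.
\end{prop}
\begin{proof}
The cell $x$ is composite of dimension $n$. Put $k=\fr x$, $S=S_k(x)$ and $K=\DC(S)$. Then $K$ is contractible by Lemmas \ref{lem:cut}(1) and \ref{lem:downsets}, and $K^\diamond$ is the poset of all down-sets of $S$.

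Fix the variables $m_j$ for $j\ne k$, obtaining an inclusion of simplicial sets $X\subseteq Y$. By Observation \ref{obs:onevar} it suffices to show that this is inner anodyne. If some fixed $m_j$ is zero, then $X=Y$. Otherwise $X$ and $Y$ lie in the nerve of a category $\mathcal C$, whose arrows are the grids with $m_k=1$, composed entrywise by $*_k$. A simplex of this nerve lies in $Y\setminus X$ exactly when its long edge has composite $x$.

Let $g$ be an arrow with composite $x$. In Proposition \ref{prop:grid}, prescribing the long edge amounts to prescribing all the data except the $k$th marginal. So by Lemma \ref{lem:cut}(3), the $r$-simplices with long edge $g$ correspond bijectively to chains of down-sets
\[\emptyset=D_0\subseteq D_1\subseteq\dots\subseteq D_r=S,\]
compatibly with inner faces and degeneracies. This gives a functor $K^\diamond\to\mathcal C$, which sends $D\subseteq D'$ to the middle arrow of the simplex corresponding to $\emptyset\subseteq D\subseteq D'\subseteq S$.

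The simplices of $K^\diamond$ outside $\Lambda K$ are exactly the displayed chains, and the functor carries them bijectively to the simplices with long edge $g$. A simplex of $\Lambda K$ goes to a simplex whose composite is a factor of $x$ other than $x$, and which therefore lies in $X$. Thus $X\to Y$ is a pushout of $\coprod_g(\Lambda K\to K^\diamond)$, which is inner anodyne by Lemma \ref{lem:horn}.
\end{proof}

\begin{thm}\label{thm:B}
If $P$ is frame-acyclic, then \eqref{eq:square} is a pushout in $\Catf_N$ and in $\Cat_N$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:atoms} we must show that $\nu_{T_0}\to\nu FP$ is acyclic. Add the composite $n$-dimensional cells in the order of Observation \ref{obs:order}. Each step is acyclic by Proposition \ref{prop:step}, and so is their transfinite composite.
\end{proof}

A \emph{folk cofibration} is a retract of a relative cell complex built from the inclusions $\partial\G_d\to\G_d$. To handle retracts we use Steiner's linearization $\lambda$, a left adjoint from $\sCat_\omega$ to augmented chain complexes with specified positive chains \cite{steiner}. It turns the attachment of a cell into the adjunction of a positive basis element. Thus $\lambda FP=\Z P$, and a functor $f\colon FQ\to FP$ acts on tables by applying $\lambda f$ to each entry.

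\begin{lem}\label{lem:folk}
A folk cofibration $i\colon FQ\to FP$ identifies $Q$ with a subcomplex of $P$.
\end{lem}
\begin{proof}
The map $i$ is a retract, under $FQ$, of a relative cell complex. So there are positive chain maps $r\colon\Z P\to L$ and $p\colon L\to\Z P$ with $pr=\mathrm{id}$, where $L$ has a basis extending $Q$ and $r\circ\lambda i$ is the inclusion. The map $r$ sends every atom to a nonzero positive chain. For $a\in Q$, the equation $r(\lambda i(a))=a$ therefore forces $\lambda i(a)$ to be a single atom. Hence $\lambda i$ embeds $Q$ in $P$. It preserves $a^+$ and $a^-$, which are the positive and negative parts of $\partial a$.
\end{proof}

\begin{cor}\label{cor:C}
Let $Q,P,Q',P'$ be frame-acyclic torsion-free complexes. A pushout
\[
\begin{tikzcd}
FQ\ar[r]\ar[d,hook] & FQ'\ar[d,hook]\\
FP\ar[r,"f"] & FP'
\end{tikzcd}
\]
in $\sCat_N$ whose vertical maps are folk cofibrations is a pushout in $\Catf_N$ and in $\Cat_N$.
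\end{cor}
\begin{proof}
By Lemma \ref{lem:folk} we may assume that $Q\subseteq P$ and $Q'\subseteq P'$. As $\lambda$ preserves pushouts, $\lambda f$ restricts to a bijection $c\mapsto c'$ from $P\setminus Q$ to $P'\setminus Q'$. The category $FP'$ is generated under composition by $FQ'$ and the cells $f\at c$. Since $\at{c'}$ has only trivial factorizations, it is one of these generators. Comparing top entries gives $\at{c'}=f\at c$.

Now work in $\Catf_N$. Suppose that $R\subseteq R'$ are frame-acyclic complexes which differ only in dimension $d$. Then $FR'$ is obtained from $FR$ by attaching a globe for each new atom. For the $d$-skeleta this follows from Theorem \ref{thm:B}. It passes to the higher skeleta, and so to their union, because that theorem attaches the same globes on both sides.

Apply this to the steps of the filtrations $F(Q\cup P_{\le d})$ and $F(Q'\cup P'_{\le d})$. The functor $f$ matches the globes attached in corresponding steps. By cancellation, each step of the second filtration is a pushout of the corresponding step of the first. Composing these squares proves the claim.
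\end{proof}

\section{The necessity of frame-acyclicity}\label{sec:nec}

In this section we prove Theorem D. Call a composite cell $x$ \emph{locked} if, in every factorization $x=y*_jz$ with $j\le\fr x$, one of the terms has dimension at most $j$.

\begin{prop}\label{prop:locked}
Let $x$ be a locked cell of dimension $n$. Then $\Sd(x)$ is not contractible, and \eqref{eq:square} is not a pushout in $\Cat_N$ or in $\Catf_N$.
\end{prop}
\begin{proof}
Put $k=\fr x$. The posets $\Gr_{<k}(x)$ and $\Gr_k(x)$ are singletons. For $k<j<n$, the graph $S_j(x)$ has $s_j\ge1$ vertices and no edges, so $\DC(S_j(x))$ is a sphere of dimension $s_j-2\geq -1$. By \eqref{eq:join} and Theorem \ref{thm:A}, $\Sd(x)$ is equivalent to the join of these spheres, so it is not contractible.

For the second claim, assume that $P=P_{\le n}$. Let $T$ be the set of factors of $x$, and put $T'=T\setminus\{x\}$. Both are closed. The realization $|\nu_T|$ is obtained from $|\nu_{T'}|$ by attaching a cell of dimension $\sum m_j$ for each grid in $\Gr(x)$. Let $\sigma(s,r)$ be the number of surjections from an $s$-element set to an $r$-element set. Setting $t=-1$ in $t^s=\sum_r\sigma(s,r)\binom tr$ gives $\sum_r(-1)^r\sigma(s,r)=(-1)^s$. So by \eqref{eq:product} the relative Euler characteristic is $\pm1$, and $|\nu_{T'}|\to|\nu_T|$ is not an equivalence.

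For a closed set $U$, consider the colimit-preserving functor
\[\Phi_U(X)=|X\times_{\nu FP}\nu_U|\]
on $\Psh(\Delta^{\times n})_{/\nu FP}$. We claim that it inverts every map which becomes an equivalence in $\Cat_n$. Since entries add under composition, $FP$ has no nontrivial invertible cells, and $\nu FP$ lies in $\Cat_n$. It therefore suffices to check the generating maps of the localization which lie over $\nu FP$.

The maps imposing constancy and completeness are projections $B\times K\to B$ with $|K|$ contractible: here $K$ is a representable, or the nerve of the free isomorphism in one variable. Their pullbacks have the same form, so $\Phi_U$ inverts them. The remaining generators are spine inclusions $I\subseteq\Delta^r$ in one variable, multiplied by a representable in the others. After pulling back and fixing the other variables, we obtain a sum of inclusions $Z\cap I\subseteq Z$ with $Z\subseteq\Delta^r$. A simplex lies in $Z$ if its long edge does, so $Z$ is a union of faces spanned by intervals. The spine inclusion of each such face is a weak equivalence, and a nonempty intersection of intervals is an interval. Hence $Z\cap I\subseteq Z$ is a weak equivalence, which proves the claim.

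If \eqref{eq:square} were a pushout in $\Cat_n$, then by Lemma \ref{lem:atoms} the claim would apply to $\nu_{T_0}\to\nu FP$. So $|\nu_{U\cap T_0}|\to|\nu_U|$ would be an equivalence for both $U=T$ and $U=T'$. Since $T\cap T_0=T'\cap T_0$, the map $|\nu_{T'}|\to|\nu_T|$ would be an equivalence, a contradiction.
\end{proof}

\begin{thm}\label{thm:D}
For a torsion-free complex $P$, the following are equivalent:
\begin{enumerate}
\item $P$ is frame-acyclic;
\item $\Sd(\mu)$ is contractible for every composite cell $\mu$;
\item the square \eqref{eq:square} is a pushout in $\Catf_n$ for every $n$;
\item the square \eqref{eq:square} is a pushout in $\Cat_n$ for every $n$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorems \ref{thm:A} and \ref{thm:B}, (1) implies the other conditions. Suppose that (1) fails. Let $x$ be the first cell, in the order of Observation \ref{obs:order}, for which some graph $S_k(x)$ has a cycle. Then $k=\fr x$ by Lemma \ref{lem:cut}(1). If $x=y*_jz$ with $j\le k$, then by Lemma \ref{lem:cut}(2,3) no edge goes from $S_k(z)$ to $S_k(y)$, so the cycle lies in one of these graphs. By minimality the corresponding term is $x$, and the other then has dimension at most $j$. So $x$ is locked, and Proposition \ref{prop:locked} shows that (2), (3) and (4) fail.
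\end{proof}

It remains to show that the condition can fail. The following example is modeled on Forest's counterexample to the freeness of parity complexes \cite{forest}, which has two interlocking $3$-atoms. Ours has three $4$-atoms which interlock although no two of them do.

\begin{eg}\label{eg:counter}
Let $i$ range over $\Z/3=\{1,2,3\}$ and $t$ over $\{0,1,2\}$. Writing $a\colon a^-\to a^+$, let $P$ have the following atoms.
\[
\begin{array}{ll}
P_0: & u,\ v,\ w\\[2pt]
P_1: & f\colon u\to w,\qquad g,g'\colon u\to v,\qquad h,h'\colon v\to w\\[2pt]
P_2: & s_1^t\colon f\to g+h,\qquad s_2^t\colon g\to g',\qquad s_3^t\colon h\to h'\\[2pt]
P_3: & \alpha_i,\alpha_i'\colon s_i^0\to s_i^1,\qquad \beta_i,\beta_i'\colon s_i^1\to s_i^2\\[2pt]
P_4: & A_i\colon\alpha_i+\beta_{i+1}\to\alpha_i'+\beta_{i+1}'
\end{array}
\]

\emph{The complex is torsion-free.} Axiom (T0) is clear, as is (T2) in dimensions at most $3$. The degree $2$ entries of $\at{A_i}$ are
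\[\at{A_i}_2^-=s_i^0+s_{i+1}^1,\qquad\at{A_i}_2^+=s_i^1+s_{i+1}^2.\]
Its degree $1$ entries are $(f,\,g'+h)$, $(g+h,\,g'+h')$ and $(f,\,g+h')$ for $i=1,2,3$ respectively, and its degree $0$ entries are $(u,w)$. These satisfy \eqref{eq:cell}, which gives (T2). The only instances of $\tl$ are
\[g,g'\ \tl\ h,h',\qquad s_1^t\ \tl\ s_2^{t'},s_3^{t'},\qquad \alpha_i,\alpha_i'\ \tl\ \beta_i,\beta_i'.\]
There is no path $a\tl b\tl c$, so (T1) and (T3) hold.

Suppose that $U$ and $V$ violate (T4) in degree $j$. If $j=1$, each of them contains one of $g,g'$. If $j=2$, each contains some $s_1^t$. In both cases $z_j$ contains two distinct atoms with the same source, contrary to \eqref{eq:cell}. If $j=3$, then $U=\{\alpha_i',\beta_{i+1}'\}$ and $V=\{\alpha_l,\beta_{l+1}\}$ for some $i$ and $l$. A path from $U$ to $V$ requires $i=l+1$, and a path from $V$ to $U$ requires $l=i+1$. These cannot both hold in $\Z/3$.

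\emph{The complex has a locked cell.} Let $\mu$ be the cell with top entry $A_1+A_2+A_3$, whose entries in degrees $3,2,1,0$ are
\[\Bigl(\sum_i(\alpha_i+\beta_i),\ \sum_i(\alpha_i'+\beta_i')\Bigr),\qquad\Bigl(\sum_is_i^0,\ \sum_is_i^2\Bigr),\qquad(f,\ g'+h'),\qquad(u,w).\]
It is $2$-flat with $S_2(\mu)=\{A_1,A_2,A_3\}$, and the atom $s_i^1$ gives an edge $A_i\to A_{i-1}$. So $\fr\mu=2$, and $P$ is not frame-acyclic.

Consider a two-term $*_j$-factorization of $\mu$ with $j\le2$. By Lemma \ref{lem:cut}, one term $y$ contains the whole cycle, and so agrees with $\mu$ in degrees $3$ and $4$. The sets $\mu_l^-$ and $\mu_l^+$ are disjoint for $l\le2$. So if $y$ agrees with $\mu$ in degree $l+1$, then $y_l^\pm\supseteq\mu_l^\pm$, with equality when $l>j$. Hence $y$ agrees with $\mu$ above degree $j$, and the other term has dimension at most $j$.

Thus $\mu$ is locked. Since $S_3(\mu)$ has three vertices and no edges,
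\[\Sd(\mu)\simeq\DC(S_3(\mu))\simeq S^1.\]
By Proposition \ref{prop:locked}, the square \eqref{eq:square} for $n=4$ is not a weak pushout. This refutes (A) and (B) for general torsion-free complexes. It also refutes (C): attaching the $A_i$ one at a time gives three pushouts of $\partial\G_4\to\G_4$ along monomorphisms, with all corners free on torsion-free complexes, and they cannot all be preserved.
\end{eg}

\begin{rmk}
In the notation of \cite{campion}, the preorders $\operatorname{At}_4(\mu)$ and $\operatorname{At}_3(\mu)$ of this cell are equivalence relations, the second because the cycle makes all six of its elements equivalent. The argument there infers that $\mu$ can be assembled from atoms using only $*_0$ and $*_1$. This inference fails, since a preorder can be an equivalence relation because of a cycle as well as through the absence of edges.
\end{rmk}

\end{document}
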